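\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\hreg}{\mathfrak{h}^{\mathsf{reg}}}
\newcommand{\dd}{\mathcal{D}}
\newcommand{\hh}{\mathsf{H}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\iso}{\;\xrightarrow{\sim}\;}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\quad}
\newcommand{\pt}[1]{{\sf (#1)}}

\begin{document}

\centerline{\Large\bf A short proof of the deformed Harish-Chandra isomorphism}
\bigskip
\begin{center}
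Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The deformed Harish-Chandra homomorphism of Etingof and Ginzburg identifies a quantum Hamiltonian reduction of $\dd(\mathfrak{gl}_n)$ with the spherical subalgebra of the rational Cherednik algebra of $S_n$. We give an elementary proof, valid for every value of the parameter. Certain products of traces span the reduction, and their radial parts have linearly independent symbols. This gives the kernel, the image and flatness together.

In the classical limit, the same basis identifies the spherical subalgebra with the coordinate ring of the Calogero-Moser space. No geometric property of that space, or of the commuting variety, is used.
\end{abstract}

\centerline{\bf Table of Contents}
\begin{center}\small
\begin{tabular}{rl}
1. & {\tt Introduction}\\
2. & {\tt Matrices with rank one commutator}\\
3. & {\tt Radial parts and Dunkl operators}\\
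4. & {\tt Proof of Theorem \ref{main}}\\
5. & {\tt Flatness and the classical limit}
\end{tabular}
\end{center}

\section{Introduction}

Taking radial parts turns an invariant differential operator on a reductive Lie algebra into a differential operator on a Cartan subalgebra. For $\mathfrak{gl}_n$ this construction admits a parameter. Etingof and Ginzburg \cite{EG} showed that the resulting algebras of radial parts are spherical subalgebras of rational Cherednik algebras. Gan and Ginzburg \cite{GG} completed the description of the kernel.

We will prove this theorem by exhibiting a spanning set that goes to a linearly independent set. Both properties are checked on principal symbols, where the parameter is invisible. There is therefore no need to treat special values of the parameter separately, or to deform from a known case.

\head{Harish-Chandra homomorphism.}
Fix $n\ge2$, and put $\g=\mathfrak{gl}_n(\C)$, $G=GL_n(\C)$, $W=S_n$. Let $\h$ be the space of diagonal matrices, with coordinates $x_1,\dots,x_n$. Set $\delta=\prod_{i<j}(x_j-x_i)$ and $\hreg=\{\delta\ne0\}$. The algebra $\dd(\g)$ of polynomial differential operators is generated by the entries of $X=\|x_{ij}\|$ and $Y=\|\partial/\partial x_{ji}\|$. The Laplacian is $\Delta=\Tr Y^2$.

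For $k\in\C$, let $V_k$ consist of the products of $(v_1\cdots v_n)^k$ with Laurent polynomials of degree zero in $v_1,\dots,v_n$. It is a $\g$-module, on which the matrix unit $E_{ij}$ acts by
\begin{equation}\label{action}
E_{ij}\mapsto v_i\,\partial/\partial v_j-k\,\delta_{ij}.
\end{equation}
Its zero weight space is a line, so an equivariant $V_k$-valued function $F$ restricts to a scalar function on $\hreg$. The \emph{deformed Harish-Chandra homomorphism} $\Phi_k:\dd(\g)^G\to\dd(\hreg)^W$ is characterized by
\begin{equation}\label{radial}
\delta\cdot(uF)|_\h=\Phi_k(u)\,(\delta\cdot F|_\h).
\end{equation}
We construct it in \S3. For $a\in\g$, let $\ad(a)$ be the vector field $x\mapsto[a,x]$. Extend $\ad$ to an anti-homomorphism $\mathcal U\g\to\dd(\g)$,\footnote{This is the vector field used in \cite[\S9]{EG}. With the opposite sign $\ad$ is a homomorphism, and $\Ann V_k$ must be replaced by its image under the antipode.} and put
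\[
I_k=\bigl(\dd(\g)\cdot\ad(\Ann V_k)\bigr)^G,\qquad
\LL_k=\sum_i\partial_i^2-\sum_{i\ne j}\frac{k(k+1)}{(x_i-x_j)^2}.
\]
Grade $\dd(\hreg)^W$ by $\deg x_i=1$, $\deg\partial_i=-1$. Let $\mathcal C_k$ be the centralizer of $\LL_k$ in the span of the homogeneous operators satisfying $\text{\it order}+\text{\it degree}\le0$. Let $\mathcal B_k$ be the algebra generated by $\mathcal C_k$ and $\C[\h]^W$.

\head{Rational Cherednik algebra.}
The algebra $\hh_{t,c}$ is generated by $W$, by commuting elements $x_1,\dots,x_n$, and by commuting elements $y_1,\dots,y_n$. The group $W$ permutes each family by conjugation, and
\begin{equation}\label{rel}
[y_i,x_j]=c\,s_{ij}\quad(i\ne j),\qquad [y_i,x_i]=t-c\sum_{j\ne i}s_{ij},
\end{equation}
where $s_{ij}$ is the transposition. Write $\hh_k=\hh_{1,k}$ and $\hh_\infty=\hh_{0,1}$, and let $\e\in\C W$ be the symmetrizer. Dunkl operators give a homomorphism $\Theta_k:\e\hh_k\e\to\dd(\hreg)^W$, see \S3.

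The following is the main theorem of \cite{EG} (Theorems 1.17 and 7.3, and Corollary 7.4 there), with the exceptional values of $k$ removed as in \cite{GG}.

\begin{theorem}\label{main} For every $k\in\C$ the following hold.

\pt{i} The map $\Phi_k$ is an algebra homomorphism. It sends $f\in\C[\g]^G$ to $f|_\h$ and $\Delta$ to $\LL_k$. The map $\Phi_0$ is the classical Harish-Chandra homomorphism.

\pt{ii} The kernel of $\Phi_k$ is $I_k$, and its image is $\mathcal B_k$. It maps the algebra $(S\g)^G$ of invariant operators with constant coefficients isomorphically onto $\mathcal C_k$.

\pt{iii} The map $\Theta_k$ is an isomorphism of $\e\hh_k\e$ onto $\mathcal B_k$. Thus one has an isomorphism
\[
\Theta_k^{-1}\circ\Phi_k:\ \dd(\g)^G/I_k\iso\e\hh_k\e,\qquad
\Tr(X+zY)^m\mapsto\sum_i(x_i+zy_i)^m\,\e\quad(z\in\C).
\]
It preserves the filtrations by order, and its associated graded map is an isomorphism.

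\pt{iv} The family is flat: the maps $\Phi_k$ are the specializations of a surjection from $\dd(\g)^G[k]$ onto a $\C[k]$-algebra which is a free $\C[k]$-module with fibers $\mathcal B_k$.
\end{theorem}

\head{Calogero-Moser space.}
Let $M\subset\g\oplus\g$ be the variety of pairs such that $[X,Y]+\mathrm{Id}$ has rank one. The Calogero-Moser space is $\mathcal M_n=M/\!/G$. The same proof gives the classical limit of the theorem, \cite[Theorems 1.23 and 1.24]{EG}.

\begin{theorem}\label{classical}
\pt{i} At $k=\infty$ the maps of Theorem \ref{main}\pt{iii} specialize to a Poisson algebra isomorphism $\C[\mathcal M_n]\iso\e\hh_\infty\e$. The variety $\mathcal M_n$ is irreducible.

\pt{ii} The map $z\mapsto z\e$ is a Poisson isomorphism from the center of $\hh_\infty$ onto $\e\hh_\infty\e$. The module $\hh_\infty\e$ is a vector bundle on $\mathcal M_n$ with endomorphism algebra $\hh_\infty$. Its fibers are the simple $\hh_\infty$-modules, each occurring once, and every fiber is the regular representation of $W$.
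\end{theorem}

\head{Relation to earlier work.}
The proof in \cite{EG} begins with $k=0$, where it uses theorems of Wallach \cite{Wa}, Levasseur and Stafford \cite{LS1,LS2}, and Joseph \cite{J}, as well as a calculation with normally ordered traces. It reaches other $k$ by semicontinuity, and describes $\mathcal C_k$ by means of results of Opdam. The proof for all $k$ in \cite{GG} rests on the theorem that the scheme $[X,Y]+ij=0$ is a reduced complete intersection, which involves finding its $n+1$ components; see also \cite[\S\S9--10]{EM}. The classical statement in \cite{EG} uses the irreducibility of $\mathcal M_n$, due to Wilson \cite{Wi}. None of these results is used here. The $\mathfrak{gl}_n$ case of the Levasseur-Stafford theorem and Wilson's irreducibility theorem come out as consequences.

Several of our ingredients are known, and we reprove them. Proposition \ref{rankone} joins two arguments. The first is the trace calculation of \cite[\S12]{EG}, cf.\ \cite[Lemma 2.9]{Na}. The second is Vaccarino's use of the determinant for commuting matrices \cite{Va}; Domokos \cite{Do} proved the same result by trace identities. Formula (\ref{phi}) for the radial part follows \cite{Ob,GGS}. Generating an algebra from the Laplacian and invariant functions is an idea found in \cite{Wa,EG,BEG}. The deduction of Theorem \ref{classical}\pt{ii} from \pt{i} adapts the trace argument of \cite[\S16]{EG} and \cite[\S9]{EM}. What we add is the direct comparison of bases in \S\S4--5, which makes these elementary ingredients sufficient, and a short determination of $\mathcal C_k$. The results of \cite{EG} on groups other than $S_n$ are not treated.

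\head{Guide for the reader.}
Two results are quoted: $\C[\g\oplus\g]^G$ is generated by traces of words in the two matrices \cite{Pr}, and Dunkl operators commute \cite{Du}. Otherwise we use only textbook facts, such as complete reducibility for $G$ and Morita theory. Part \pt{i} of Theorem \ref{main} is proved in \S3, and parts \pt{ii} and \pt{iii} in \S4. Part \pt{iv} and Theorem \ref{classical} are proved in \S5.

\section{Matrices with rank one commutator}

In this section $X,Y$ denote the generic matrices over $P=\C[\g\oplus\g]$. Let $J\subset P$ be the ideal generated by the $2\times2$ minors of $C=[X,Y]$. Put
\[
R=P^G/J^G=(P/J)^G,\qquad A=\C[x_1,\dots,x_n,\xi_1,\dots,\xi_n]^W.
\]
Restriction to $X=\mathrm{diag}(x_i)$, $Y=\mathrm{diag}(\xi_i)$ gives a homomorphism $\mathrm{res}:R\to A$.

\begin{proposition}\label{rankone}
The map $\mathrm{res}$ is an isomorphism. The algebra $A$ is generated by the sums $\sum_ix_i^a\xi_i^b$.
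\end{proposition}

\begin{proof}
We compute modulo $J$. Since $C_{qr}C_{sp}=C_{qp}C_{sr}$, any two matrices $w',w''$ satisfy
\begin{equation}\label{split}
\Tr(w'Cw''C)=\Tr(w'C)\,\Tr(w''C).
\end{equation}
We claim that $\Tr(wC)=0$ for every word $w$ in $X,Y$, and use induction on the length. Exchanging two adjacent letters of $w$ changes $\Tr(wC)$ by an expression of the form (\ref{split}) with shorter words, hence by zero. So $\Tr(wC)$ takes one value $\tau$ on all words with $a$ letters $X$ and $b$ letters $Y$. The claim follows from
\[
0=\Tr\bigl([X^{a+1},Y]\,Y^b\bigr)=\sum_{i=0}^a\Tr\bigl(X^{a-i}Y^bX^i\,C\bigr)=(a+1)\,\tau.
\]

By the claim, the trace of a noncommutative polynomial $f(X,Y)$ depends only on the image of $f$ in $\C[x,\xi]$. So does $\det f(X,Y)$, which is a polynomial in the traces of powers of $f(X,Y)$. The determinant thus defines a homogeneous polynomial map $\C[x,\xi]\to R$ of degree $n$. The algebra $A$ is the space of symmetric tensors in $\C[x,\xi]^{\otimes n}$, so polarization gives a linear map
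\[
\nu:A\to R,\qquad \prod_if(x_i,\xi_i)\mapsto\det f(X,Y).
\]
The products on the left span $A$. Hence $\mathrm{res}\circ\nu=\mathrm{id}$, and the image of $\nu$ is the span of the determinants. This span is a subalgebra, because $\det$ is multiplicative. It contains $\Tr f(X,Y)$, the coefficient of $z$ in $\det(1+zf(X,Y))$. Since traces of words generate $R$, the map $\nu$ is onto, and $\mathrm{res}$ is its inverse. Finally, traces of words restrict to the sums $\sum_ix_i^a\xi_i^b$.
\end{proof}

\section{Radial parts and Dunkl operators}

\head{Construction of $\Phi_k$.}
For $x\in\g$ and a row vector $v\in\C^n$, let $\psi(x,v)$ be the determinant with rows $v,vx,\dots,vx^{n-1}$. The action $(x,v)\mapsto(gxg^{-1},vg^{-1})$ multiplies $\psi$ by $\det(g)^{-1}$. On the open set $\Omega=\{\psi\ne0\}$, passing to the basis $v,vx,\dots,vx^{n-1}$ turns $x$ into a companion matrix and $v$ into the first basis vector. Therefore $\C[\Omega]^G=\C[\g]^G=\C[\h]^W$.

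Let $u\in\dd(\g)^G$. Then $\psi^{-k}\circ u\circ\psi^k$ is an invariant differential operator on $\Omega$, polynomial in $k$. It acts on $\C[\Omega]^G$ as a differential operator on $\h/W$. The map $\hreg\to\h/W$ is \'etale, so this operator lifts to $u_k\in\dd(\hreg)^W$. We set
\begin{equation}\label{phi}
\Phi_k(u)=\delta^{k+1}\circ u_k\circ\delta^{-k-1}.
\end{equation}
This is an algebra homomorphism, polynomial in $k$, and it restricts invariant functions to $\h$. For $k=0$ it is Harish-Chandra's definition.

Consider the functions $F=\psi^kf$ with $f\in\C[\g]^G$. Differentiating the transformation law of $\psi$ gives
\begin{equation}\label{equiv}
\ad(a)F=a\cdot F\qquad(a\in\g),
\end{equation}
where on the right $a$ acts on the variable $v$ by (\ref{action}). On $\h$ we have $\psi=\delta\cdot v_1\cdots v_n$, so $F|_\h=\delta^kf\cdot(v_1\cdots v_n)^k$. Any $x$-derivative of $F$ is a sum of terms $\psi^{k-m}Q$, with $Q$ a polynomial homogeneous of degree $nm$ in $v$. Its value at a point of $\hreg$ therefore lies in $V_k$. Thus $F$ is an equivariant $V_k$-valued function to all orders along $\hreg$. Formula (\ref{phi}) says that (\ref{radial}) holds for these $F$, and they suffice to determine $\Phi_k(u)$.

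We filter $\dd(\g)$ by order, so that $\gr\dd(\g)=P$. The first part of the next lemma completes the proof of Theorem \ref{main}\pt{i}.

\begin{lemma}\label{radlemma}
\pt{i} $\Phi_k(\Delta)=\LL_k$.\qquad
\pt{ii} $\Phi_k(I_k)=0$.\qquad
\pt{iii} $\gr I_k\supset J^G$.
\end{lemma}

\begin{proof}
\pt{i} Let $x\in\hreg$ and $i\ne j$. We have $[E_{ij},x]=(x_j-x_i)E_{ij}$ and $[E_{ji},[E_{ij},x]]=(x_i-x_j)(E_{ii}-E_{jj})$. Hence, at the point $x$,
\[
\ad(E_{ij})\ad(E_{ji})F=-(x_i-x_j)^2\,\frac{\partial^2F}{\partial x_{ij}\,\partial x_{ji}}+(x_i-x_j)(\partial_i-\partial_j)F.
\]
By (\ref{equiv}), the left side is $E_{ji}E_{ij}\cdot F=k(k+1)F$. Solving for the second derivative and summing, we get
\[
(\Delta F)|_\h=\Bigl(\LL_k+\sum_{i\ne j}\frac{\partial_i-\partial_j}{x_i-x_j}\Bigr)F|_\h.
\]
The operator on the right is $\delta^{-1}\circ\LL_k\circ\delta$, because $\sum_i\partial_i^2\delta=0$.

\pt{ii} Let $d\in\dd(\g)$ and $r\in\Ann V_k$. Operators in $x$ commute with operators in $v$, so (\ref{equiv}) gives $d\,\ad(r)F=r\cdot(dF)$. This vanishes on $\hreg$, where $dF$ takes values in $V_k$.

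\pt{iii} The element $\widetilde E_{ij}=E_{ij}+k\delta_{ij}$ acts on $V_k$ by $v_i\,\partial/\partial v_j$. It follows that $V_k$ is annihilated by
\begin{equation}\label{quad}
r_{ijpq}=\widetilde E_{ij}\widetilde E_{pq}-\widetilde E_{iq}\widetilde E_{pj}-\delta_{jp}\widetilde E_{iq}+\delta_{pq}\widetilde E_{ij}.
\end{equation}
The symbol of $\ad(E_{ij})$ is $\Tr([E_{ij},X]Y)=C_{ji}$. The second order symbol of $\ad(r_{ijpq})$ is therefore the minor $C_{ji}C_{qp}-C_{qi}C_{jp}$. So the associated graded ideal of the $G$-stable left ideal $\dd(\g)\cdot\ad(\Ann V_k)$ contains $J$. By complete reducibility, taking invariants commutes with $\gr$.
\end{proof}

\head{Construction of $\Theta_k$.}
The Dunkl operators, conjugated by $\delta^k$, are
\[
D_i=\partial_i+k\sum_{j\ne i}\frac1{x_i-x_j}\,s_{ij}\ \in\ \dd(\hreg)\#W.
\]
They commute \cite{Du}, and they satisfy (\ref{rel}) with $(t,c)=(1,k)$ by inspection. So $y_i\mapsto D_i$ defines a homomorphism $\hh_k\to\dd(\hreg)\#W$. Its restriction to $\e\hh_k\e$ is $\Theta_k$, where we identify $\e(\dd(\hreg)\#W)\e$ with $\dd(\hreg)^W$.

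Put $\mathbf y^2=\sum_iy_i^2$. We need two standard identities, the first of which is Heckman's \cite{He}:
\begin{equation}\label{dunkl}
\Theta_k(\mathbf y^2\e)=\LL_k,\qquad\qquad [\mathbf y^2,x_j]=2t\,y_j\quad\text{in }\hh_{t,c}.
\end{equation}
Indeed, expanding gives $\sum_iD_i^2=\sum_i\partial_i^2-\sum_{i\ne j}k(k+s_{ij})/(x_i-x_j)^2$. The terms with three distinct indices $i,j,l$ cancel, since the cyclic sum of $(x_i-x_j)^{-1}(x_j-x_l)^{-1}$ is zero. For the second identity, write $[\mathbf y^2,x_j]=\sum_i\bigl(y_i[y_i,x_j]+[y_i,x_j]y_i\bigr)$. The terms containing $c$ cancel, since $y_is_{ij}+s_{ij}y_i=(y_i+y_j)s_{ij}$ is symmetric in $i$ and $j$.

\section{Proof of Theorem \ref{main}}

Define $p_{a,b}\in A$, $T_{a,b}\in\dd(\g)^G$ and $U_{a,b}\in\hh_k$ as the coefficients of $z^b$ in
\[
\sum_i(x_i+z\xi_i)^{a+b},\qquad \Tr(X+zY)^{a+b},\qquad \sum_i(x_i+zy_i)^{a+b},
\]
respectively. The $U_{a,b}$ commute with $W$. By Proposition \ref{rankone}, the $p_{a,b}$ generate $A$. Choose a basis $\{p_\lambda\}$ of $A$ consisting of products $p_\lambda=p_{a_1,b_1}\cdots p_{a_l,b_l}$, and put $|\lambda|=b_1+\dots+b_l$. Let $T_\lambda$ and $U_\lambda$ be the corresponding products of the $T_{a,b}$ and of the $U_{a,b}$, taken in the same order.

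\head{Step 1.} \emph{The $T_\lambda$ span $\dd(\g)^G$ modulo $I_k$.}

The symbol of $T_\lambda$ restricts to $p_\lambda$ on diagonal matrices. By Proposition \ref{rankone}, these symbols span $P^G$ modulo $J^G$. By Lemma \ref{radlemma}\pt{iii}, we can therefore lower the order of any invariant operator of order $m$ by subtracting an element of $I_k$ and a combination of the $T_\lambda$ with $|\lambda|=m$. Induction on $m$ finishes the step.

\head{Step 2.} \emph{The $U_\lambda\e$ span $\e\hh_k\e$.}

Filter $\hh_k$ by degree in the $y_i$. By (\ref{rel}), $\gr\hh_k$ is a quotient of $\C[x_1,\dots,\xi_n]\#W$. Hence $\gr(\e\hh_k\e)$ is a quotient of $A$, and $p_\lambda$ goes to the class of $U_\lambda\e$. We again conclude by induction on the degree.

\head{Step 3.} \emph{We have $\Phi_k(T_\lambda)=\Theta_k(U_\lambda\e)$, and these operators are linearly independent.}

The derivation $\frac12[\Delta,-]$ sends $X$ to $Y$ and $Y$ to $0$, entry by entry. By (\ref{dunkl}), the derivation $\frac12[\mathbf y^2,-]$ sends $x_i$ to $y_i$ and $y_i$ to $0$. Thus
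\[
\Tr(X+zY)^m=\exp\bigl(\tfrac z2[\Delta,-]\bigr)\Tr X^m,\qquad
\sum_i(x_i+zy_i)^m=\exp\bigl(\tfrac z2[\mathbf y^2,-]\bigr)\sum_ix_i^m.
\]
Apply $\Phi_k$ to the first expression and $\Theta_k(\,\cdot\;\e)$ to the second. By Lemma \ref{radlemma}\pt{i} and (\ref{dunkl}), both give
\begin{equation}\label{flow}
\exp\bigl(\tfrac z2[\LL_k,-]\bigr)\sum_ix_i^m.
\end{equation}
So $\Phi_k(T_{a,b})=\Theta_k(U_{a,b}\e)$, and the same holds for products. The symbol of $D_i$ is $\xi_i$, so $\Theta_k(U_\lambda\e)$ has order $|\lambda|$ and principal symbol $p_\lambda$. These symbols are linearly independent.

\medskip
The map $\Phi_k$ kills $I_k$, and we have shown that it carries a spanning set of $\dd(\g)^G/I_k$ to a linearly independent set. Hence $\ker\Phi_k=I_k$. For the same reason $\Theta_k$ is injective, and the two maps have the same image. In $\dd(\g)^G/I_k$, in $\e\hh_k\e$, and in the common image, the basis elements with $|\lambda|\le m$ span the $m$-th term of the filtration. So the isomorphisms between these three algebras are filtered, and all three associated graded algebras equal $A$. It remains to identify the image with $\mathcal B_k$.

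\head{Step 4.} \emph{The map $\Phi_k$ takes $(S\g)^G$ isomorphically onto $\mathcal C_k$, and its image is $\mathcal B_k$.}

The algebra $(S\g)^G$ is freely generated by the operators $\Tr Y^m=T_{0,m}$, $1\le m\le n$. By Step 3 it is mapped isomorphically onto the algebra of operators $\Theta_k(\sigma(y)\e)$, where $\sigma$ is a symmetric polynomial. For $\sigma$ homogeneous of degree $m$, this operator has degree $-m$, order $m$ and symbol $\sigma(\xi)$, and it commutes with $\LL_k$. So it lies in $\mathcal C_k$.

Conversely, $\mathcal C_k$ is spanned by homogeneous elements, as $\LL_k$ is homogeneous. Let $D\ne0$ be one of them, of order $m$. Its symbol $\sigma(x,\xi)$ is homogeneous in $x$, of degree $\ell=m+\deg D\le0$. The equation $[\LL_k,D]=0$ gives $\sum_i\xi_i\,\partial\sigma/\partial x_i=0$. Hence, for $x,\xi\in\hreg$ and large $\tau$,
\[
\sigma(x,\xi)=\sigma(x+\tau\xi,\,\xi)=\tau^{\ell}\,\sigma(\xi+x/\tau,\,\xi).
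\]
Let $\tau\to\infty$. Since $\sigma\ne0$, we find that $\ell=0$ and that $\sigma$ is independent of $x$. So $\sigma$ is a symmetric polynomial in $\xi$. The difference $D-\Theta_k(\sigma(y)\e)$ lies in $\mathcal C_k$ and has degree $-m$ and order less than $m$. It would have $\ell<0$ if it were nonzero, so it vanishes.

Thus the image of $\Phi_k$ contains $\mathcal C_k$ and $\C[\h]^W$, hence $\mathcal B_k$. On the other hand, the image is generated by the coefficients of (\ref{flow}), and these lie in $\mathcal B_k$. This proves parts \pt{ii} and \pt{iii} of Theorem \ref{main}.\qed

\head{Remark.}
For $k=0$ we have $\e\hh_0\e=\dd(\h)^W$. Also $I_0\subset(\dd(\g)\cdot\ad\g)^G\subset\ker\Phi_0=I_0$, because $V_0$ contains the trivial module. Hence $\Phi_0$ is onto $\dd(\h)^W$, with kernel $(\dd(\g)\cdot\ad\g)^G$. This recovers the results of \cite{Wa,LS1,LS2} on the image and kernel for $\mathfrak{gl}_n$, and \cite[Theorem 9.1]{EG}.\quad$\lozenge$

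\section{Flatness and the classical limit}

We now let $t,c$ be indeterminates, and put $K=\C[t,c]$ and $k=c/t$. Let $\mathbb H$ be the $K$-algebra defined by (\ref{rel}). Let $\mathbb D\subset\dd(\g)\otimes K[t^{-1}]$ be the $K$-subalgebra generated by the entries of $X$ and $tY$. The operators $t^2\ad(r_{ijpq})$, see (\ref{quad}), belong to $\mathbb D$. They are the components of a tensor, so they generate a $G$-stable left ideal $\mathbb I\subset\mathbb D$.

The constructions of \S3 are polynomial in $k$. With $y_i\mapsto tD_i$, they give $K$-algebra homomorphisms $\Phi$ and $\Theta$ from $\mathbb D^G$ and $\e\mathbb H\e$ to $\dd(\hreg)^W\otimes K[t^{-1}]$. We have $\Phi(\mathbb I^G)=0$, since this is true at every point $(t,c)$ with $t\ne0$.

Form $T_\lambda\in\mathbb D^G$ using $tY$ in place of $Y$, and form $U_\lambda$ in $\mathbb H$. Place $K$ in filtration degree zero. Then $\gr\mathbb D=K\otimes P$ and $\gr\mathbb I\supset K\otimes J$. Steps 1 and 2 therefore show that the $T_\lambda$ span $\mathbb D^G/\mathbb I^G$ over $K$, and that the $U_\lambda\e$ span $\e\mathbb H\e$. Multiplying the identity of Step 3 by $t^{|\lambda|}$ gives $\Phi(T_\lambda)=\Theta(U_\lambda\e)$, with symbol $t^{|\lambda|}p_\lambda$. These operators are independent over $K$. So both spanning sets are bases, and we obtain an isomorphism of $K$-algebras which are free $K$-modules:
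\begin{equation}\label{family}
\mathbb D^G/\mathbb I^G\iso\e\mathbb H\e,\qquad T_\lambda\mapsto U_\lambda\e.
\end{equation}
Setting $t=1$ proves Theorem \ref{main}\pt{iv}.\qed

\head{Proof of Theorem \ref{classical}.}
\pt{i} Set $(t,c)=(0,1)$. Then $\mathbb D$ becomes $P$, and $t\ad(\widetilde E_{ij})$ becomes $([X,Y]+\mathrm{Id})_{ji}$. The image of $\mathbb I$ is the ideal $J_\infty$ generated by the $2\times2$ minors of $[X,Y]+\mathrm{Id}$. Taking invariants is exact, so (\ref{family}) specializes to
\[
P^G/J_\infty^G\iso\e\hh_\infty\e.
\]
In particular, $\e\hh_\infty\e$ is commutative. The Poisson brackets on both sides are induced by $t^{-1}[-,-]$ in (\ref{family}), so they correspond.

The $U_\lambda\e$ form a basis of $\e\hh_\infty\e$. Hence the surjection $A\to\gr(\e\hh_\infty\e)$ of Step 2 is bijective, and $\e\hh_\infty\e$ is a domain. So $J_\infty^G$ is prime, and $(\sqrt{J_\infty})^G=J_\infty^G$. The zero set of $J_\infty$ is $M$, because $[X,Y]+\mathrm{Id}$ has nonzero trace. By the Nullstellensatz, $P^G/J_\infty^G=\C[\mathcal M_n]$, and $\mathcal M_n$ is irreducible.

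\pt{ii} Write $\hh=\hh_\infty$. Given $w\ne1$ in $W$, choose $i$ with $j=w(i)\ne i$. Then $s_{ij}w$ fixes $i$, so
\[
[y_i,\;x_js_{ij}w]=[y_i,x_j]\,s_{ij}w=w.
\]
Thus $w$ has trace zero in every finite dimensional $\hh$-module $E$. It follows that $E$ is the sum of $\dim\e E$ copies of the regular representation of $W$.

Next, (\ref{rel}) gives
\[
\Bigl[y_j,\sum_ix_i^m\Bigr]=\sum_{i\ne j}\ \sum_{a+b=m-1}(x_i^ax_j^b-x_j^ax_i^b)\,s_{ij}=0.
\]
So the symmetric polynomials in the $x_i$ are central, and by symmetry so are those in the $y_i$. Together they generate a finitely generated central subalgebra, over which $\hh$ is a finite module. If $\hh/\hh\e\hh$ were nonzero, its reduction at a suitable maximal ideal of this subalgebra would be a nonzero finite dimensional module with $\e E=0$. This is impossible, so $\hh\e\hh=\hh$.

Morita theory now applies. It shows that $\hh\e$ is a finitely generated projective $\e\hh\e$-module with endomorphism algebra $\hh$, and that $z\mapsto z\e$ identifies the center of $\hh$ with $\e\hh\e=\C[\mathcal M_n]$. It also shows that the simple $\hh$-modules are the fibers $E$ of $\hh\e$, one for each point of $\mathcal M_n$, and that $\dim\e E=1$. So each fiber is the regular representation.

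Finally, the monomials $x^\alpha y^\beta w$ span $\mathbb H$, and their images under $y_i\mapsto tD_i$ are independent over $K$. So $\mathbb H$ is free over $K$, and the bracket on the center of $\hh$ is $t^{-1}[\tilde z,\tilde z']$ modulo $t$, for lifts $\tilde z,\tilde z'\in\mathbb H/(c-1)$. By averaging, the lifts can be chosen to commute with $W$. Then $[\tilde z,\tilde z']\e=[\tilde z\e,\tilde z'\e]$, so $z\mapsto z\e$ is a Poisson map.\qed

\end{document}
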